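\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathbb G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title{Uniqueness or Universality for the Representatives of a Pyramid}
\author{Claude}
\date{Autonomous unpublished manuscript}

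\begin{document}
\maketitle

\begin{abstract}
Gigli, Suzuki and Vincini represented each of Gromov's pyramids by an extended metric measure space (emm-space), and showed by an example that the representative need not be unique. We prove that uniqueness can only fail in the strongest possible way. If a pyramid has two non-isomorphic representatives, then it has a continuous family of them, indexed by countable graphs, in which domination is the subgraph relation and isomorphism is graph isomorphism. Consequently every analytic quasi-order, including the Lipschitz order of all emm-spaces, is Borel reducible to the Lipschitz order on the representatives of that single pyramid.

The result is optimal for both relations. The Lipschitz order is itself analytic, and there is a pyramid on whose representatives isomorphism has exactly the complexity of graph isomorphism.
\end{abstract}

\tableofcontents

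\section{Introduction}

\subsection{Background}

\paragraph{Pyramids.}
An \emph{mm-space} is a complete separable metric space with a Borel probability measure. These spaces are compared by the box distance $\square$ and by the Lipschitz order $\prec$. A \emph{pyramid} is a nonempty $\square$-closed family of mm-spaces that is downward closed and directed for $\prec$. Pyramids were introduced by Gromov \cite{Gro99} and developed by Shioya \cite{Sh16} as limits of spaces of unbounded dimension. The largest pyramid is the family $\mathcal X$ of all mm-spaces.

\paragraph{Extended metric measure spaces.}
An \emph{emm-space} \cite{AGS14} is a Polish space $X$ with a Borel probability measure $\mm_X$ and a complete lower semicontinuous distance with values in $[0,\infty]$, whose topology contains the given one. A \emph{domination} $X\to Y$ is a measure-preserving map that is $1$-Lipschitz on a set of full measure. If one exists we write $Y\prec X$. If it is isometric on a set of full measure, it is an \emph{isomorphism} \cite{SY26}, and we write $X\cong Y$. We say that $X$ \emph{represents} $\cP$ if $\cP$ is the $\square$-closure of the family of mm-spaces dominated by $X$.

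Gigli, Suzuki and Vincini \cite[Theorem 1.1]{GSV26} proved that every pyramid has a representative, and that a concentrated pyramid has only one. They also found two non-isomorphic representatives of the Gaussian pyramid. These two spaces dominate each other, and the general situation was left open. We ask:
\[
\text{how much of an emm-space is lost on passing to its pyramid?}\tag{Q}
\]

\subsection{Overview of our main results}
For each pyramid, either nothing is lost, or the representatives carry an order as rich as that of all emm-spaces (Theorem~\ref{t:main} and Corollary~\ref{c:univ}).

The difficulty is that a domination may discard information, while nothing is known about the shape of the pyramid. We first construct a factor that dominations must preserve (Section~\ref{s:factor}). Over this factor we attach observables to the vertices and edges of a graph. They solve extremal separation problems at two nearby scales, and extremality forces a domination to send vertices to vertices and edges to edges. If the pyramid allows disconnected fibres, we use snowflaked distances instead (Section~\ref{s:univ}). Optimality is proved in Section~\ref{s:opt}.

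\subsection{Main results}
For $\mu\in\Prob(\R^\N)$ let $X_\mu=(\R^\N,\ell_\infty,\mu)$, with the product topology. Every emm-space is isomorphic to some $X_\mu$, so the Polish space $\Prob(\R^\N)$ parametrises all emm-spaces. Let $\Rep(\cP)$ be the Borel set of those $\mu$ for which $X_\mu$ represents $\cP$. Let $\cB(X)\subset L^1(\mm_X)$ be the set of a.e.\ $1$-Lipschitz functions $X\to[0,1]$.

\paragraph{The dichotomy.}
A \emph{graph} is a set of two-element subsets of $\N$. The set of graphs carries the product topology. We write $G\sqsubseteq H$ if some injection $\N\to\N$ sends edges of $G$ to edges of $H$.

\begin{theorem}[Uniqueness or universality]\label{t:main}
For every pyramid $\cP$, exactly one of the following holds.
\begin{itemize}
\item[\rm(A)] $\cP$ has exactly one representative up to isomorphism.
\item[\rm(B)] There is a continuous map $G\mapsto\mu_G$ from graphs to $\Rep(\cP)$ such that the spaces $X_G=X_{\mu_G}$ satisfy
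\[
X_G\prec X_H\iff G\sqsubseteq H,\qquad\qquad X_G\cong X_H\iff G\cong H .
\]
\end{itemize}
Case {\rm(B)} occurs if and only if $\cB(X)$ is non-compact for one, equivalently every, representative $X$.
\end{theorem}

\paragraph{Complexity.}
A \emph{reduction} of a relation $R$ to a relation $R'$ is a map $f$ with $xRy\iff f(x)R'f(y)$.

\begin{corollary}\label{c:univ}
Suppose that $\cP$ has two non-isomorphic representatives. The following hold.
\begin{itemize}
\item Every analytic quasi-order, in particular the Lipschitz order of all emm-spaces, is Borel reducible to $\prec$ on $\Rep(\cP)$.
\item Every analytic equivalence relation is Borel reducible to mutual domination on $\Rep(\cP)$. Isomorphism on $\Rep(\cP)$ is not a Borel relation.
\item $\cP$ has continuum many pairwise incomparable representatives. It also has continuum many non-isomorphic representatives that all dominate one another.
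\end{itemize}
\end{corollary}

In particular, uniqueness up to mutual domination already implies uniqueness up to isomorphism.

\paragraph{Optimality.}
Since $\prec$ is analytic, the first assertion of Corollary~\ref{c:univ} cannot be improved. The next theorem shows that the assertion on isomorphism in (B) cannot be improved either. Let $\gamma$ be the standard Gaussian measure on $\R$, and let $\cQ$ be the pyramid represented by
\[
\G=(\R^\N,\ \ell_\infty\wedge1,\ \gamma^{\otimes\N}).
\]

\begin{theorem}\label{t:opt}
The following hold.
\begin{itemize}
\item {\rm(Proposition~\ref{p:class})} $\cQ$ satisfies {\rm(B)}, and isomorphism on $\Rep(\cQ)$ is Borel reducible to graph isomorphism.
\item {\rm(Proposition~\ref{p:top})} Isomorphism of all emm-spaces is continuously reducible to isomorphism on $\Rep(\mathcal X)$, and is not Borel reducible to graph isomorphism.
\end{itemize}
\end{theorem}

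Thus graphs cannot be replaced by arbitrary emm-spaces in (B), although they can be for $\cP=\mathcal X$. We do not determine the exact complexity of isomorphism for every individual pyramid.

\subsection{Some applications}
If $X$ carries an independent, identically distributed sequence of non-constant $1$-Lipschitz functions, then truncation shows that $\cB(X)$ is non-compact. Such sequences are exhibited in \cite[Section 6]{GSV26} for the Wiener space, the Poisson configuration space and the non-concentrated Gaussian fields. Corollary~\ref{c:univ} therefore applies to the pyramids of all these spaces.

\subsection{Further remarks}

\paragraph{Related work.}
The closest earlier result is \cite[Theorem 1.1]{GSV26}, and the proof of case (A) adapts its compactness argument. Miyamoto \cite{Mi26} characterised the pyramids represented by a separable extended distance. In ergodic theory, Tucker-Drob \cite{TD15} proved an analogous non-classification theorem for the actions in a free weak equivalence class. The passage from graphs to all analytic quasi-orders is due to Louveau and Rosendal \cite{LR05}.

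\paragraph{Sources of the methods.}
The factor in Section~\ref{s:factor} is modelled on the Kronecker factor of a dynamical system. Lemma~\ref{l:dict} is a non-monotone form of the Moore--Shannon inequality \cite{MS56}. Lemma~\ref{l:junta} rests on a junta theorem of the kind proved by Friedgut \cite{Fr98} and Austin \cite{Au16}.

\section{Preliminaries}

\subsection{Coordinates}
A \emph{cube} is a finite or countable product of compact intervals, with the product topology and the extended distance $\ell_\infty$. We also use the notation $X_\mu$ for measures on cubes. We need the following facts from \cite[Sections 2.4, 3.2 and 3.3]{GSV26}.
\begin{itemize}
\item[(E1)] Every emm-space is isomorphic to some $X_\mu$, and isomorphisms have a.e.\ inverses. Replacing each coordinate by all its truncations, we may take $\mu$ on a cube $\prod_{j\in\N}[-R_j,R_j]$.
\item[(E2)] Every a.e.\ $1$-Lipschitz function on $X_\mu$ is a limit in probability of $1$-Lipschitz functions of finitely many coordinates.
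\item[(E3)] $X_\mu$ represents the smallest pyramid containing its finite-dimensional marginals. Every pyramid has a representative.
\end{itemize}

Fix a pyramid $\cP$. Call $\mu$ \emph{admissible} if the pyramid of $X_\mu$ is contained in $\cP$.

\begin{lemma}\label{l:adm}
The following hold.
\begin{itemize}
\item[\rm(a)] Weak limits and a.e.\ $1$-Lipschitz images of admissible measures are admissible.
\item[\rm(b)] If $X$ represents $\cP$, every admissible measure on a cube is a weak limit of a.e.\ $1$-Lipschitz images of $\mm_X$ on that cube.
\item[\rm(c)] An admissible $\mu$ represents $\cP$ if its $1$-Lipschitz images approximate a measure that represents $\cP$.
\item[\rm(d)] $\Rep(\cP)$ is a $G_\delta$ set, and $\prec$ is analytic on $\Prob(\R^\N)$.
\end{itemize}
\end{lemma}

\begin{proof}
The claim on images in (a) is immediate. The claim on limits follows from (E3), since the box distance is at most twice the Prokhorov distance \cite[Proposition 4.12]{Sh16}. Applying (a) to the pyramid of $X_\mu$ gives (c).

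For (b), a finite-dimensional marginal is a box limit of spaces $Y_n\prec X$. The observable distance is bounded by $\square$ \cite[Proposition 5.5]{Sh16}, so the coordinate functions are approximated in joint law by $1$-Lipschitz functions on $Y_n$. Pull these back to $X$, truncate them, and let the remaining coordinates be constant.

For (d), fix a representative $\mu_0$ on a cube. By (b), (c) and (E2), $\mu\in\Rep(\cP)$ exactly when $\mu$ is admissible and every neighbourhood of $\mu_0$ contains a continuous $1$-Lipschitz image of $\mu$. These are one closed condition and countably many open ones. Finally, by (E2), $X_\mu\prec X_{\mu'}$ exactly when some sequence from a fixed countable family of continuous $1$-Lipschitz maps is Cauchy in $\mu'$-probability and pushes $\mu'$ to measures tending to $\mu$. This condition is analytic.
\end{proof}

We shall use Kolmogorov's zero--one law in the following form. Suppose that a function on a countable product of probability spaces depends a.e.\ on each single coordinate $x_i$ only through $\varphi_i(x_i)$. Then it is a.e.\ a function of $(\varphi_i(x_i))_i$.

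\subsection{The compact case}

\begin{proposition}\label{p:compact}
If $X$ represents $\cP$ and $\cB(X)$ is compact, then every representative $Y$ of $\cP$ is isomorphic to $X$.
\end{proposition}

\begin{proof}
We follow \cite[Section 4.1]{GSV26}, using bounded functions. Realise $X$ and $Y$ on cubes. By rescaling, the set $\cB_R(X)$ of a.e.\ $1$-Lipschitz functions bounded by $R$ is compact for each $R$. Lemma~\ref{l:adm}(b) and a diagonal argument give a domination $X\to Y$. It embeds $\cB(Y)$ in $\cB(X)$, so $\cB(Y)$ is compact and there is also a domination $Y\to X$.

The composite $q:X\to X$ induces an isometric self-embedding of the compact space $\cB_R(X)$, which must be onto. Hence each coordinate of $X$ has the form $f\circ q$ with $f$ a.e.\ $1$-Lipschitz. So $q$ does not decrease distances on a set of full measure, and $X\to Y$ is an isomorphism.
\end{proof}

\section{A rigid factor}\label{s:factor}
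In this section and the next, $\cP$ has a representative $X$ with $\cB(X)$ non-compact.

\subsection{Kernels}
Let $(K,\pp)$ be a standard probability space. A \emph{kernel} on a cube $Q$ is a Borel map $k\mapsto\nu_k$ from $K$ to $\Prob(Q)$, taken modulo null sets. Its \emph{mean} is $\bar\nu=\int\nu_k\,d\pp$. We write $\nu^n\to\nu$ if $\nu^n(\varphi)\rightharpoonup\nu(\varphi)$ weakly in $L^2(K)$ for every $\varphi\in C(Q)$. This is the usual topology of Young measures, and it is compact and metrisable. The product $(\nu\otimes\nu')_k=\nu_k\otimes\nu'_k$ is separately continuous, as one sees by testing against products of functions.

\paragraph{Construction of the factor.}
Realise $X$ on a cube and take $f_n\in\cB(X)$ with no convergent subsequence. Along a subsequence, the kernels $x\mapsto\delta_{f_n(x)}$ over $X$ converge to a kernel $\omega$. It is not a.e.\ a Dirac mass, since otherwise this subsequence would converge in $L^2$. The law of $(x,f_{n_1}(x),\dots,f_{n_N}(x))$ is admissible. Letting the indices tend to infinity one at a time shows that the mean of $\delta_x\otimes\omega_x^{\otimes N}$ is admissible.

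Let $\mu$ be the mean of $\delta_x\otimes\omega_x$, regarded as a measure on a cube $Q=\prod_j[-R_j,R_j]$. It represents $\cP$. Put $K=\Prob(Q)$ and
\[
\mathcal S=\Big\{\pp\in\Prob(K):\ \int k\,d\pp=\mu\ \text{ and }\ \int k^{\otimes\N}\,d\pp\ \text{ is admissible}\Big\}.
\]
This set is compact and contains the law of $\delta_x\otimes\omega_x$.

Let $(\varphi_j)$ be dense in the unit ball of $C(Q)$. Fix $\pp\in\mathcal S$ minimising
\[
\int\sum_j4^{-j}k(\varphi_j)^2\,d\pp(k).
\]
This energy is at most $\sum_j4^{-j}\mu(\varphi_j^2)$, with equality exactly when $\pp$-a.e.\ $k$ is a Dirac mass. Hence $k$ is non-Dirac on a set of positive $\pp$-measure. From now on all kernels are over $(K,\pp)$, and $\kappa$ denotes the kernel $\kappa_k=k$.

\paragraph{Admissible kernels.}
Let $\cA$ consist of the kernels on cubes $Q'$ that are limits of kernels $F_\#\kappa^{\otimes\N}$, with $F:Q^\N\to Q'$ continuous and $1$-Lipschitz.

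\begin{lemma}\label{l:A}
Every $\nu\in\cA$ has an admissible mean. The class $\cA$ is closed under limits, countable products, and images of $\nu$ under $\bar\nu$-a.e.\ $1$-Lipschitz maps into cubes.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{l:adm}(a). Closure under limits and continuous $1$-Lipschitz images is clear, and (E2) gives general images. Finite products follow from $Q^\N\times Q^\N\cong Q^\N$ and separate continuity. A countable product is a limit of finite ones completed by constants.
\end{proof}

For a kernel $\nu$ on $Q$, put $\hat\nu=(2^{-j}\nu(\varphi_j))_j\in L^2(K;\ell^2)$. If $\nu\in\cA$ and $\bar\nu=\mu$, then the law of $\nu$ lies in $\mathcal S$ by Lemma~\ref{l:A}. Therefore
\begin{equation}\label{e:min}
\|\hat\nu\|\ge\|\hat\kappa\|\qquad\text{whenever }\nu\in\cA\text{ and }\bar\nu=\mu .
\end{equation}

\begin{remark}\label{r:point}
Suppose that products of admissible measures are admissible. Then $\delta_\mu\in\mathcal S$, and Jensen's inequality gives $\pp=\delta_\mu$. By Lemma~\ref{l:adm}(b) and (E2), $\cA$ is then the class of all admissible measures on cubes.
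\end{remark}

\subsection{Representatives over the factor}
Let $Q_n\subset Q$ be the cube of the first $n$ coordinates, the others being zero. Put $\lambda_n=n/(n+1)$.

\begin{lemma}\label{l:base}
There are kernels $\beta^n\in\cA$ on $Q_n$ such that $\supp\beta^n_k$ is star-shaped for a.e.\ $k$, and the images of $\beta^n$ under multiplication by $\lambda_n$ converge to $\kappa$.
\end{lemma}

\begin{proof}
Given $k$, let $(F_1,\dots,F_n)$ be the first $n$ coordinates of a point with law $k$. Let $m_j,M_j$ be the essential infimum and supremum of $F_j$. If $F_j^{(i)}$ are independent copies of $F_j$, then $\sum_{i\ge1}2^{-i}F_j^{(i)}$ has support $[m_j,M_j]$. Let $W_j$ be the maximum of $l$ copies of this sum, with all copies independent of each other and of $F$.

The conditional law of $(F_j\wedge W_j)_{j\le n}$ belongs to $\cA$. Its support is the union of the boxes $\prod_j[m_j,x_j]$, with $x$ in the support of $F$. This set is star-shaped about $(m_j)_j$. As $l\to\infty$, we have $F_j\wedge W_j\to F_j$ in probability. It suffices to choose $l=l(n)$ large enough.
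\end{proof}

For $\nu\in\cA$, sample $k$ from $\pp$. Given $k$, sample independent points $y_n$ from $\beta^n_k$ and $w$ from $\nu_k$. Let $X[\nu]$ be the emm-space defined by the law of $((\lambda_ny_n)_n,w)$. It represents $\cP$ by Lemmas~\ref{l:A}, \ref{l:base} and~\ref{l:adm}(c).

For $\varphi\in C(Q)$, the functions $\varphi(\lambda_ny_n)-\mathbb E[\varphi(\lambda_ny_n)\mid k]$ are bounded and pairwise orthogonal. Hence
\begin{equation}\label{e:weak}
\varphi(\lambda_ny_n)\rightharpoonup k(\varphi)\qquad\text{weakly in }L^2 .
\end{equation}
In particular, $k$ is a measurable function on $X[\nu]$. Write $\mm_k$ for the corresponding conditional measures.

\begin{proposition}[Rigidity]\label{p:rigid}
Let $\Phi:X[\nu']\to X[\nu]$ be a domination. There is an invertible measure-preserving map $\tau:K\to K$ such that $k\circ\Phi=\tau\circ k$ a.e. Consequently $\Phi_\#\mm'_k=\mm_{\tau k}$ for a.e.\ $k$.
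\end{proposition}

\begin{proof}
The conditional law of $\lambda_ny_n\circ\Phi$ given $k$ belongs to $\cA$. By \eqref{e:weak}, it converges to the kernel $\mathbb E[k\circ\Phi\mid k]$, which has mean $\mu$. By \eqref{e:min}, this conditional expectation does not decrease the norm of $\hat\kappa\circ k\circ\Phi$. So $k\circ\Phi=\tau\circ k$ for a measure-preserving map $\tau$, and $\kappa\circ\tau\in\cA$.

Composition with $\tau$ commutes with products, images and limits. Hence $\kappa\circ\tau^m\in\cA$ for all $m$. By \eqref{e:min}, every weak limit point of $(\hat\kappa\circ\tau^m)_m$ has full norm, and so is a strong limit point. The sequence is therefore precompact.

Since $\|\hat\kappa\circ\tau^{m+l}-\hat\kappa\circ\tau^m\|=\|\hat\kappa\circ\tau^l-\hat\kappa\|$, the vector $\hat\kappa$ is a limit of vectors $\hat\kappa\circ\tau^l$ with $l\ge1$. Thus $k$ is a.e.\ a function of $\tau k$, and $\tau$ is invertible. The last assertion follows from uniqueness of disintegration.
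\end{proof}

\section{Universal families of representatives}\label{s:univ}
The construction depends on whether the following condition holds:
\[
\text{every kernel in $\cA$ on an interval has connected support at a.e.\ $k$.}\tag{C}
\]

\subsection{An inequality for opposed sets}
For $a,b\ge0$ with $a+b\le1$, put
\[
\sigma(a,b)=\frac{ab}{(1-a)(1-b)}\in[0,1],
\]
with $\sigma=0$ if $ab=0$. Let $P$ be the product measure on $\{0,*,1\}^\N$ with letter probabilities $a$, $1-a-b$, $b$. Call $A,B$ \emph{opposed} if any $x\in A$ and $x'\in B$ that agree outside a finite set satisfy $\{x_i,x_i'\}=\{0,1\}$ for some $i$.

\begin{lemma}\label{l:dict}
Let $A,B$ be opposed measurable sets of positive measure. Then
\[
\sigma(P(A),P(B))\le\sigma(a,b).
\]
If equality holds and $a+b<1$, then for some $i$ the sets $A,B$ agree a.e.\ with $\{x_i=0\}$ and $\{x_i=1\}$, in some order.
\end{lemma}

\begin{proof}
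Fixing the coordinates after the $n$th gives opposed subsets of $\{0,*,1\}^n$, whose measures tend a.s.\ to $P(A)$ and $P(B)$. Hence $ab>0$, and it suffices to prove the inequality in finite dimension. Put
\[
\Lambda=1/\sigma(a,b),\qquad L(u)=1+(\Lambda-1)u,\qquad \psi(u)=\Lambda u/L(u).
\]
Then $\psi$ is increasing, $\psi(a)=1-b$ and $\psi(b)=1-a$. The desired inequality reads $\psi(P(A))\le1-P(B)$. We prove this for all opposed pairs by induction on $n$, the case $n=0$ being clear.

Let $A_j,B_j$ be the sections at the letter $j$ in one coordinate. For $j=0,1$, the sets $A_j\cup A_*$ and $B_j\cup B_*$ are opposed. Put $u_j=P(A_j\cup A_*)$, and assume by symmetry that $u_0\ge u_1$. By induction,
\[
P(A)\le au_0+(1-a)u_1,\qquad 1-P(B)\ge(1-b)\psi(u_0)+b\psi(u_1).
\]
On the other hand,
\[
\psi(au_0+(1-a)u_1)=w\psi(u_0)+(1-w)\psi(u_1),\qquad w=\frac{aL(u_0)}{aL(u_0)+(1-a)L(u_1)}.
\]
Since $L(u_0)\le\Lambda L(u_1)$, we have $w\le\psi(a)=1-b$. This proves the inequality.

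Suppose that equality holds and $a+b<1$, so $\Lambda>1$. Apply the same computation to a coordinate $i$ of the infinite product. It gives $P(A)=au_0+(1-a)u_1$, and either $u_0=u_1$ or $(u_0,u_1)=(1,0)$. In the first case the three sections of $A$ agree a.e. This cannot happen for every $i$, because $0<P(A)<1$. In the second case $A=\{x_i=0\}$ a.e., the sections $B_0,B_*$ are null, and $P(B)=b$. Hence $B=\{x_i=1\}$ a.e.
\end{proof}

\subsection{The connected case}
Throughout this subsection we assume (C).

\paragraph{Two extremal kernels.}
For a kernel $\nu$ on $[0,t]$, put $a_\nu(k)=\nu_k\{0\}$ and $b_\nu(k)=\nu_k\{t\}$. For $W\subset K$, define
\[
J(t,W)=\max\Big\{\int_W\sqrt{a_\nu b_\nu}\,d\pp:\ \nu\in\cA\text{ is a kernel on }[0,t]\Big\}.
\]
The maximum exists. Indeed, if $\nu^n\to\nu$, weak limits of $a_{\nu^n}$ and $b_{\nu^n}$ are bounded by $a_\nu$ and $b_\nu$, and $\sqrt{ab}$ is concave and non-decreasing in each variable.

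Since $\kappa$ is not a.e.\ Dirac, truncating a coordinate gives $t_0>0$ such that $J(t,K)>0$ for $t<t_0$. For each $t\in(9t_0/10,t_0)$, choose a maximiser $\nu$ and consider the set $\{a_\nu b_\nu>0\}$. These uncountably many sets have positive measure, so two of them overlap in positive measure. We obtain numbers
\[
r<s<10r/9
\]
and a maximiser $\xi$ for $J(r,K)$ such that $J(s,S)>0$, where $S=\{a_\xi b_\xi>0\}$. Let $\eta$ be a maximiser for $J(s,S)$, and put $T=S\cap\{a_\eta b_\eta>0\}$. Then $\pp(T)>0$. By (C), $\xi_k$ has support $[0,r]$ for $k\in S$.

Write $\sigma_r=\sigma(a_\xi,b_\xi)$ and $\sigma_s=\sigma(a_\eta,b_\eta)$.

\paragraph{The spaces $X_G$.}
Let $\Omega$ be the space of points $(k,y,g,h)$, where $g=(g_v)_{v\in\N}$ and $h=(h_e)$ is indexed by the two-element subsets of $\N$. Given $k$, the variables $y_n,g_v,h_e$ are independent with laws $\beta^n_k,\xi_k,\eta_k$. We again denote the conditional measure by $\mm_k$. Put $I=[r/3,2r/3]$ and
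\[
c_v=s-\max\Big\{\dist(g_v,I),\ \inf_{u\in\N}g_u\Big\},\qquad
h_e^G=\begin{cases}\min\{h_e,c_v,c_w\}&\text{if }e=\{v,w\}\in G,\\0&\text{if }e\notin G.\end{cases}
\]
Let $\mu_G$ be the law of $((\lambda_ny_n)_n,g,h^G)$. By Lemma~\ref{l:A}, $X_G$ has the form $X[\nu]$ with $\nu\in\cA$, so it represents $\cP$. Each finite marginal involves finitely many potential edges, so $G\mapsto\mu_G$ is continuous.

We use three pseudo-distances $d_G\le d\le d^\circ$ on $\Omega$. They are the supremum distances in the coordinates
\[
((\lambda_ny_n)_n,g,h^G),\qquad((\lambda_ny_n)_n,g,h),\qquad(y,g,h),
\]
respectively.

\paragraph{Extremal pairs.}
Let $(t,W)$ be $(r,K)$ or $(s,S)$. If $A,B\subset\Omega$ are analytic and $d^\circ(A,B)\ge t$, then
\begin{equation}\label{e:sep}
\int_W\sqrt{\mm_k(A)\mm_k(B)}\,d\pp\le J(t,W).
\end{equation}
This follows by applying Lemma~\ref{l:A} to the universally measurable function $t\wedge d^\circ(\cdot,A)$. Call $(A,B)$ \emph{extremal} if $d(A,B)\ge t$ and equality holds in \eqref{e:sep}. Put
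\[
W'=\{k\in W:\mm_k(A)\mm_k(B)>0\}.
\]
The \emph{special} coordinates are the $g_v$ if $t=r$, and the $h_e$ if $t=s$. The \emph{class} of a special coordinate is $0$, $1$ or $*$ according as its value is $0$, $t$ or strictly between them.

\begin{lemma}\label{l:ext}
Let $(A,B)$ be extremal. The following hold for a.e.\ $k\in W'$, modulo $\mm_k$-null sets.
\begin{itemize}
\item[\rm(a)] If $A',B'$ are analytic, $d^\circ(A',B')\ge t$, and they contain $A,B$ over $W'$, then they equal $A,B$ over $W'$.
\item[\rm(b)] $A$ and $B$ do not depend on $y$, and they depend on the special coordinates only through their classes.
\item[\rm(c)] If they also do not depend on the remaining coordinates, then $\sigma(\mm_k(A),\mm_k(B))\le\sigma_t(k)$. In case of equality, $\{A,B\}=\{\{z=0\},\{z=t\}\}$ for some special coordinate $z$.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (a) follows from \eqref{e:sep}.

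For (b), enlarge $A$ by allowing $y_n$ to move by less than $\varepsilon=t/\lambda_n-t$. The enlarged set has $d^\circ$-distance at least $t$ from $B$. By (a) and Fubini's theorem, a.e.\ $y_n$-section of $A$ has the same $\beta^n_k$-measure as its $\varepsilon$-neighbourhood. Since $\supp\beta^n_k$ is connected, this measure is $0$ or $1$. The same applies to $B$.

Next enlarge both sets by allowing one special coordinate to vary within its class. Their distance remains at least $t$, because this coordinate can contribute $t$ only when its two values are $0$ and $t$. Now (a) and the zero--one law give (b).

For (c), write each special coordinate as a function of its class and an independent value in $(0,t)$. Fix typical such values and typical non-special coordinates. The resulting sections of $A$ and $B$ have measures $\mm_k(A)$ and $\mm_k(B)$. They are opposed, because $d(A,B)\ge t$ and a supremum over finitely many coordinates is attained. Apply Lemma~\ref{l:dict}. In the equality case, the class $*$ has positive mass by (C).
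\end{proof}

\begin{proposition}\label{p:conn}
Under {\rm(C)}, the family $(X_G)$ satisfies both equivalences in {\rm(B)}.
\end{proposition}

\begin{proof}
Suppose that an injection $\pi$ sends edges of $G$ to edges of $H$. Almost surely, $\inf_ug_{\pi u}=\inf_ug_u$. Selecting the coordinates $\lambda_ny_n$, $g_{\pi v}$ and $h^H_{\pi e}$ for $e\in G$ therefore gives a domination $X_H\to X_G$. It is an isomorphism if $\pi$ is a graph isomorphism.

Conversely, let $\Phi:X_H\to X_G$ be a domination, and let $\tau$ be given by Proposition~\ref{p:rigid}. Regard $\Phi$ as a Borel map on $\Omega$ that is $1$-Lipschitz for $d_H$ on a Borel set $\Omega_0$ of full measure. Its level sets below are taken inside $\Omega_0$.

\medskip\noindent\emph{Step 1: vertices.}
Fix $v$, and put $A=\{g_v\circ\Phi=0\}$ and $B=\{g_v\circ\Phi=r\}$. Then $d_H(A,B)\ge r$, and the conditional measures of $A$ and $B$ are $a_\xi(\tau k)$ and $b_\xi(\tau k)$. So the pair is extremal for $(r,K)$, with $W'=\tau^{-1}S$.

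We claim that over $W'$ it does not depend on any $h_e$. If $e\notin H$, this follows from Lemma~\ref{l:ext}(a) by letting $h_e$ vary freely. Suppose that $e\in H$. Choose $u\in e$, and let $O=\{c_u<r\}$. On $O$ we have $0\le h_e^H<r$. Thus $A\cap O$ and $B\cap O$ are at $d$-distance at least $r$ even when the coordinate $h_e$ is omitted. Enlarge these two sets to $A',B'$ by letting $h_e$ vary freely and letting $g_u$ vary within its class. Then $d(A',B')\ge r$.

To see that $A',B'$ contain $A,B$ a.e.\ over $W'$, put $m(k)=\min\supp\xi_k$. This is the a.s.\ value of $\inf_wg_w$. Note that $s-r/6<r$.
\begin{itemize}
\item If $m(k)\ge r/6$, then $O$ has full $\mm_k$-measure.
\item If $m(k)<r/6$, then $O$ contains $\{g_u\le r/6\}\cup\{g_u=r\}$. By (C), this event meets every class of positive mass in positive mass.
\end{itemize}
So resampling $g_u$ within its class leads into $O$ with positive probability. By Lemma~\ref{l:ext}(b), it a.s.\ preserves membership of $A$ and $B$. The inclusions follow, and Lemma~\ref{l:ext}(a) proves the claim.

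Lemma~\ref{l:ext}(c) now gives $\sigma_r\circ\tau\le\sigma_r$ on $\tau^{-1}S$. Elsewhere the left side is zero. The two sides have the same integral, so they agree a.e. Hence $\tau^{-1}S=S$. Moreover, for a.e.\ $k\in S$ there is a vertex $u=\pi_k(v)$ with
\[
\{A,B\}=\{\{g_u=0\},\{g_u=r\}\}\qquad\mm_k\text{-a.e.}
\]
Both $0$ and $r$ are atoms of $\xi_k$. Thus, for $\mm_k$-a.e.\ point, setting $g_u$ equal to these two values gives a point of $A$ and a point of $B$. The Lipschitz inequalities at these points yield
\begin{equation}\label{e:vertex}
g_v\circ\Phi=g_{\pi_k(v)}\quad\mm_k\text{-a.e.},\qquad\text{or}\qquad g_v\circ\Phi=r-g_{\pi_k(v)}\quad\mm_k\text{-a.e.}
\end{equation}
The functions $g_v\circ\Phi$ are independent and non-constant under $\mm_k$, so $\pi_k$ is injective.

\medskip\noindent\emph{Step 2: edges.}
Fix $e=\{v,w\}\in G$, and put
\[
E=\{k\in S,\ g_v\circ\Phi\in I,\ g_w\circ\Phi\in I\},\qquad A=E\cap\{h_e^G\circ\Phi=0\},\qquad B=E\cap\{h_e^G\circ\Phi=s\}.
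\]
Then $d_H(A,B)\ge s$. For a.e.\ $k\in S$, \eqref{e:vertex} and the symmetry of $I$ show that $E$ agrees $\mm_k$-a.e.\ with $\{g_{\pi_k(v)},g_{\pi_k(w)}\in I\}$. This event has positive measure.

Over $S$ we have $\inf_ug_u=0$ a.s., so $h_e^G=h_e$ when $g_v,g_w\in I$. Consequently
\[
\mm_k(A\mid E)=a_\eta(\tau k),\qquad\mm_k(B\mid E)=b_\eta(\tau k).
\]
Enlarge $A,B$ to $\tilde A,\tilde B$ by letting all of $g$ vary freely. Since $r<s$, we still have $d(\tilde A,\tilde B)\ge s$. The enlarged sets are independent of $E$ under $\mm_k$, so their measures are at least $a_\eta(\tau k)$ and $b_\eta(\tau k)$.

As $S$ is $\tau$-invariant, \eqref{e:sep} shows that $(\tilde A,\tilde B)$ is extremal for $(s,S)$, with $W'=\tau^{-1}T$. It also shows that both lower bounds are equalities on $W'$. Thus $A=E\cap\tilde A$ and $B=E\cap\tilde B$ a.e.\ over $W'$.

Lemma~\ref{l:ext}(c) gives $\sigma_s\circ\tau\le\sigma_s$ on $S$, and integration again gives equality. Hence $\tau^{-1}T=T$. For a.e.\ $k\in T$ there is a pair $f\subset\N$ such that
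\[
\{A,B\}=\{E\cap\{h_f=0\},\ E\cap\{h_f=s\}\}\qquad\mm_k\text{-a.e.}
\]
By Fubini's theorem, there are $x\in A$ and $x'\in B$ that differ only in $h_f$. Since $d_H(x,x')\ge s$, we must have $f\in H$.

Suppose that $f$ has a vertex $u\notin\{\pi_k(v),\pi_k(w)\}$. The event $E\cap\{g_u=0\}$ has positive measure, so we can choose $x,x'$ as above with $g_u=0$. Then $d_H(x,x')\le c_u\le s-r/3$, a contradiction. Therefore $\{\pi_k(v),\pi_k(w)\}=f\in H$.

There are only countably many vertices and edges. So for a.e.\ $k\in T$, the injection $\pi_k$ witnesses $G\sqsubseteq H$.

\medskip\noindent\emph{Step 3: isomorphisms.}
If $\Phi$ is an isomorphism, apply Steps 1 and 2 also to its inverse, over $\tau k$. For a.e.\ $k\in T$ we get an injection $\pi'$ sending edges of $H$ to edges of $G$. Composing the identities \eqref{e:vertex} gives $\pi_k\circ\pi'=\mathrm{id}$. Hence $\pi_k$ is a graph isomorphism.
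\end{proof}

\subsection{The disconnected case}

\begin{proposition}\label{p:gap}
If {\rm(C)} fails, there is a continuous map $\Prob(\R^\N)\to\Rep(\cP)$ that is a reduction for both $\prec$ and $\cong$.
\end{proposition}

\begin{proof}
\emph{Construction.}
Truncate a kernel with disconnected support to a suitable rational interval, and translate it. This gives $\nu\in\cA$ on some $[0,\rho]$ whose support is $\{0,\rho\}$ on a set of positive $\pp$-measure. For $t\in[0,\rho]^\N$, define
\[
\chi(t)=\big(\rho/3-d_{\rm Haus}(\{t_i:i\in\N\},\{0,\rho\})\big)^+ .
\]
This function is $1$-Lipschitz. Under $\nu_k^{\otimes\N}$ it is a.s.\ equal to a constant $\chi(k)$, which is positive on a set of positive measure.

When $\chi(t)>0$, round each $t_i$ to the nearer endpoint. If $\chi(k)>0$, the result is a non-degenerate Bernoulli sequence. Von Neumann's procedure \cite{vN51} retains the first term of each unequal pair $(t_{2i-1},t_{2i})$ of rounded values, and so produces fair independent bits whatever the bias. Hence, for any $\zeta\in\Prob(\R^\N)$, there is a Borel function $z(t)$ of the rounded sequence that has law $\zeta$ whenever $\chi(k)>0$.

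Two sequences with $\chi>0$ and different roundings are at distance at least $\rho/3$. It follows that $\chi(t)\varphi(z(t))$ is $1$-Lipschitz for every Borel $\varphi:\R^\N\to[0,1]$.

Put $\theta(u)=\sqrt{u/(1+u)}$, with $\theta(\infty)=1$. This function is increasing and subadditive. By the preceding paragraph, $\cA$ contains the kernel $\nu^\zeta$ defined as the law of
\[
\big(\chi(k)\,(1-\theta(|z_i-q|))\big)_{i\in\N,\,q\in\mathbb Q},\qquad z\sim\zeta .
\]
The measure of $X[\nu^\zeta]$ depends continuously on $\zeta$. Letting $q$ approach $z_i$ or $z_i'$ shows that its distance is
\begin{equation}\label{e:cone}
\max\Big\{d_0(y,y'),\ |\chi-\chi'|+(\chi\wedge\chi')\,\theta(\|z-z'\|_\infty)\Big\},
\end{equation}
where $d_0(y,y')=\sup_n\lambda_n\|y_n-y_n'\|_\infty$. A domination or isomorphism $X_{\zeta'}\to X_\zeta$ therefore induces one from $X[\nu^{\zeta'}]$ to $X[\nu^\zeta]$.

\medskip\noindent\emph{Recovering a domination.}
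Let $\Phi:X[\nu^{\zeta'}]\to X[\nu^\zeta]$ be a domination, with $\tau$ as in Proposition~\ref{p:rigid}. For a.e.\ $k$ with $\chi(\tau k)>0$, the $z$-component $\psi_k(y,z)$ of $\Phi$ has law $\zeta$.

Fix $z$ and all blocks of $y$ except $y_n$. By \eqref{e:cone}, $\psi_k$ then changes by at most a constant times $\|y_n-y_n'\|_\infty^2$ between nearby points of a set of full $\beta^n_k$-measure. This set is dense in a compact star-shaped set. Any two of its points are thus joined within it by a chain of $O(m)$ steps of length $O(1/m)$. Letting $m\to\infty$ shows that $\psi_k$ does not depend on $y_n$.

By the zero--one law, $\psi_k$ depends only on $z$. So it pushes $\zeta'$ to $\zeta$, and on a set of full measure
\begin{equation}\label{e:psi}
\chi(\tau k)\,\theta(\|\psi_k(z)-\psi_k(z')\|_\infty)\le\chi(k)\,\theta(\|z-z'\|_\infty).
\end{equation}
The functions $\chi\circ\tau$ and $\chi$ have the same positive integral. Hence there is a set of positive measure on which $\chi(\tau k)>0$ and $\chi(\tau k)\ge\chi(k)$. For such $k$, the map $\psi_k$ is a domination.

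\medskip\noindent\emph{Recovering an isomorphism.}
If $\Phi$ is an isomorphism, then $X_\zeta$ and $X_{\zeta'}$ dominate each other. They therefore have the same essential diameter, that is, the same infimum of diameters of sets of full measure. If it is zero, both are points. Otherwise \eqref{e:psi} gives $\chi\circ\tau\le\chi$ a.e., and hence equality. Then $\psi_k$ and the corresponding map for $\Phi^{-1}$ over $\tau k$ are mutually inverse dominations.
\end{proof}

\subsection{Proof of the dichotomy}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $\cB(X)$ is compact for some representative, Proposition~\ref{p:compact} gives (A). Suppose that it is non-compact. Under (C), Proposition~\ref{p:conn} gives (B). If (C) fails, Proposition~\ref{p:gap} gives (B) as soon as one pyramid is known to satisfy (B), since we can compose the two continuous maps.

We check that $\cQ$ is such a pyramid. The truncated coordinates show that $\cB(\G)$ is non-compact. The $\ell_\infty$-product of two copies of $\G$ is isomorphic to $\G$, so Lemma~\ref{l:adm}(b) shows that Remark~\ref{r:point} applies. By the Gaussian Poincar\'e inequality and Lemma~\ref{l:adm}(b), every admissible measure $\nu$ on an interval satisfies
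\[
\operatorname{Var}_\nu(\varphi)\le\int|\varphi'|^2\,d\nu\qquad(\varphi\in C^1).
\]
Its support is therefore connected. Thus (C) holds for $\cQ$, and Proposition~\ref{p:conn} applies. Finally, (A) and (B) are clearly incompatible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:univ}]
By \cite{LR05}, every analytic quasi-order is Borel reducible to embeddability of connected acyclic graphs on $\N$. For these graphs embeddability coincides with $\sqsubseteq$. Together with (B) and Lemma~\ref{l:adm}(d), this proves the first assertion and the statement on mutual domination. Graph isomorphism is not Borel \cite{FS89}, so neither is isomorphism on $\Rep(\cP)$.

Reducing equality on $\R$ to $\prec$ gives the incomparable family. Disjoint unions of finite paths of unbounded lengths give continuum many non-isomorphic graphs that all embed in one another.
\end{proof}

\section{Optimality for isomorphism}\label{s:opt}

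\subsection{A classifiable pyramid}
We attach to each representative of $\cQ$ a locally compact structure that determines it. We use the Gaussian Poincar\'e, logarithmic Sobolev and hypercontractive inequalities; see \cite{Bo98}.

Write $\cB=\cB(\G)$. By (E2) and Rademacher's theorem, every $f\in\cB$ belongs to the Gaussian Sobolev space and satisfies $\sum_i|\partial_if|\le1$ a.e. Let $E_J$ denote conditional expectation on the coordinates in $J$, and write $E_m=E_{\{1,\dots,m\}}$. By the Arzel\`a--Ascoli theorem, $E_m\cB$ is precompact.

\begin{lemma}\label{l:junta}
There is a compact set $Z\subset\cB^\N$ into which every element of $\cB^\N$ can be moved by a permutation of the coordinates of $\G$.
\end{lemma}

\begin{proof}
For $f\in\cB$, let $J=\{i:\|\partial_if\|_1>\delta\}$, so that $|J|\le1/\delta$. Let $P_t$ be the Ornstein--Uhlenbeck semigroup and $p=1+e^{-2t}$. We have $\|f-P_tf\|_2^2\le t$. The Poincar\'e inequality and hypercontractivity give
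\[
\|P_tf-E_JP_tf\|_2^2\le\sum_{i\notin J}\|\partial_if\|_p^2\le\sum_{i\notin J}\|\partial_if\|_1^{2/p}\le\delta^{2/p-1}.
\]
Thus for each $l$ there is $N_l$ such that every $f\in\cB$ satisfies $\|f-E_Jf\|_2\le1/l$ for some $J$ with $|J|\le N_l$.

Enumerate the pairs $(j,l)$. Given $(f_j)\in\cB^\N$, list the coordinates in stages. At stage $m$, append those not yet listed among the coordinate $m$ and the set $J$ for the $m$th pair. After this permutation,
\[
\|f_j-E_{M(j,l)}f_j\|_2\le1/l\qquad\text{for all }j,l,
\]
where $M(j,l)$ does not depend on the sequence. These inequalities define the required compact set.
\end{proof}

A representative $X$ of $\cQ$ has essential diameter at most $1$. Subtracting the essential infimum of each coordinate, we may take its measure on $[0,1]^\N$. By Lemmas~\ref{l:adm}(b) and~\ref{l:junta}, this measure is the law of an element of $Z$. In particular $X\prec\G$.

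For $f\in\cB$, put
\[
\cE(f)=\sum_i\|\partial_if\|_2^2,\qquad\Psi(f)=4\sum_i\|\partial_if\|_1+\cE(f).
\]
For $f\in\cB(X)$, define
\[
\Psi_X(f)=\sup\{\Psi(f\circ\phi):\ \phi:\G\to X\text{ is a domination}\}.
\]
This function is convex, lower semicontinuous, takes values in $[0,5]$, and is invariant under isomorphisms. Its domain $\cB(X)$ is convex and weakly compact in $L^2$.

\begin{lemma}\label{l:gain}
Let $f_n\rightharpoonup f$ in $\cB(X)$, and put $\Delta_n=f_n-f$. For every $C\ge1$,
\[
\liminf_n\Big[\Psi_X(f_n)-2\|\Delta_n\|_1-C\|\Delta_n\|_2^2+Ce^{2C}\|\Delta_n\|_1^2\Big]\ge\Psi_X(f).
\]
\end{lemma}

\begin{proof}
It suffices to prove the inequality for $\Psi$ on $\cB$, and then take the supremum over $\phi$. The one-dimensional Gaussian inequality $\|u-\int u\|_1\le2\|u'\|_1$ and telescoping give
\[
\|f_n-E_mf_n\|_1\le2\sum_{i>m}\|\partial_if_n\|_1 .
\]
Also $E_mf_n\to E_mf$ in norm, and $\sum_{i\le m}\|\partial_i\cdot\|_1$ is weakly lower semicontinuous. Letting first $n$ and then $m$ tend to infinity, we obtain
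\[
\liminf_n\Big[4\sum_i\|\partial_if_n\|_1-2\|\Delta_n\|_1\Big]\ge4\sum_i\|\partial_if\|_1 .
\]
Weak convergence in the Sobolev space gives $\cE(f_n)=\cE(f)+\cE(\Delta_n)+o(1)$. The logarithmic Sobolev inequality and Jensen's inequality give
\[
\cE(\Delta)\ge\|\Delta\|_2^2\log(\|\Delta\|_2/\|\Delta\|_1).
\]
Distinguishing whether the logarithm exceeds $C$, we get $C\|\Delta\|_2^2\le\cE(\Delta)+Ce^{2C}\|\Delta\|_1^2$. Combining these estimates proves the lemma.
\end{proof}

For $C\in\N$ and $f\in\cB(X)$, define
\begin{gather*}
\Psi_{X,C}(f)=\min_{f'\in\cB(X)}\big\{\Psi_X(f')+C\|f-f'\|_2^2\big\},\qquad\Theta_C=\Psi_X-\Psi_{X,C},\\
D_C(X)=\big\{f\in\cB(X):\ \Theta_C(f)\le\Theta_C(f')+\|f-f'\|_1\text{ for all }f'\in\cB(X)\big\}.
\end{gather*}

\begin{lemma}\label{l:lc}
Each $D_C(X)$ is closed, and its subsets of $L^1$-diameter less than $1/(Ce^{2C})$ are precompact. The union of the sets $D_C(X)$ is dense in $\cB(X)$.
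\end{lemma}

\begin{proof}
The function $\Psi_{X,C}$ is convex and continuous, and it increases to $\Psi_X$ as $C\to\infty$. So $\Theta_C$ is non-negative, lower semicontinuous and tends pointwise to zero. This shows that $D_C(X)$ is closed. Ekeland's variational principle \cite{Ek74} gives a point of $D_C(X)$ within distance $\Theta_C(f)$ of any $f$, which proves density.

Let $f_n\in D_C(X)$ converge weakly to $f$, with $\|f_n-f\|_1\to t$. Using the minimiser for $f$ as a competitor gives
\[
\Psi_{X,C}(f_n)\le\Psi_{X,C}(f)+C\|f_n-f\|_2^2+o(1).
\]
Lemma~\ref{l:gain} and the definition of $D_C(X)$ now yield
\[
\Theta_C(f)+2t-Ce^{2C}t^2\le\liminf_n\Theta_C(f_n)\le\Theta_C(f)+t .
\]
Hence $t=0$ or $t\ge1/(Ce^{2C})$. Since $t$ is at most the diameter of $\{f_n\}$, precompactness follows.
\end{proof}

\begin{proposition}\label{p:class}
The pyramid $\cQ$ satisfies {\rm(B)}, and isomorphism on $\Rep(\cQ)$ is Borel reducible to graph isomorphism.
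\end{proposition}

\begin{proof}
The first claim was proved with Theorem~\ref{t:main}. Let $M_X$ be the disjoint union of the sets $D_C(X)$. Give it the $L^1$ distance within each piece and distance $1$ between pieces. Equip it with the indicators of the pieces and the predicates
\[
(f_1,\dots,f_m)\longmapsto\int f_1\cdots f_m\,d\mm_X\qquad(m\in\N).
\]
By Lemma~\ref{l:lc}, this is a locally compact Polish metric structure. Clearly $X\cong Y$ implies $M_X\cong M_Y$.

Conversely, a dense sequence $(f_j)$ in $M_X$ is dense in $\cB(X)$. Each coordinate of $X$ is then an a.e.\ limit of a sequence of the $f_j$, so $x\mapsto(f_j(x))_j$ is isometric on a set of full measure. Its law is determined by the mixed moments. Hence $M_X\cong M_Y$ implies $X\cong Y$.

We check that $M_{X_\mu}$ can be coded in a Borel way. We use the Arsenin--Kunugui theorem: a Borel set with $\sigma$-compact sections has Borel projection \cite[18.18]{Ke95}. Since $Z$ is compact, there is a Borel choice of $(f^\mu_j)_j\in Z$ with law $\mu$. This identifies $\cB(X_\mu)$ with a subset $\cB_\mu$ of $\cB$. By (E2), the relation $f\in\cB_\mu$ is Borel. The following conditions on $(\mu,f)$, with $f\in\cB_\mu$, are then Borel in turn.
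\begin{itemize}
\item $\Psi_{X_\mu}(f)>t$. By Lemma~\ref{l:junta}, this says that some $(f_j')\in Z$ has the law of $(f,f^\mu_1,f^\mu_2,\dots)$ and satisfies $\Psi(f'_1)>t$. The witnesses form a relatively open subset of a compact set.
\item $\Psi_{X_\mu,C}(f)\le t$. The witnesses $f'$ form a weakly compact set.
\item $f\notin D_C(X_\mu)$. This says that some $q\in\mathbb Q$ and $f'\in\cB_\mu$ satisfy
\[
\Psi_{X_\mu}(f')+\|f-f'\|_1\le\Theta_C(f)+q,\qquad\Psi_{X_\mu,C}(f')>q .
\]
For fixed $q$, the witnesses form a relatively open subset of a weakly compact metrisable set.
\end{itemize}
The sets $D_C(X_\mu)$ are nonempty, closed and $\sigma$-compact. A further application of the same theorem, followed by the Kuratowski--Ryll-Nardzewski theorem \cite[12.13]{Ke95}, gives dense sequences in them that depend on $\mu$ in a Borel way.

The resulting codes lie in a Borel class of locally compact structures. It consists of the structures partitioned by the indicators into clopen pieces, such that in the $C$th piece all balls of radius less than $1/(2Ce^{2C})$ are totally bounded. Malicki \cite{Ma24} proved that isomorphism on any Borel class of locally compact Polish metric structures is Borel reducible to graph isomorphism. This completes the proof.
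\end{proof}

\subsection{The largest pyramid}

\begin{proposition}\label{p:top}
Isomorphism of all emm-spaces is continuously reducible to isomorphism on $\Rep(\mathcal X)$, and is not Borel reducible to graph isomorphism.
\end{proposition}

\begin{proof}
The pyramid $\mathcal X$ is represented by the unit interval with all nonzero distances infinite \cite[Section 3.3]{GSV26}, for which $\cB(X)$ is non-compact. Every measure is admissible, so (C) fails by Remark~\ref{r:point}. Proposition~\ref{p:gap} gives the first claim.

Let $R$ be an ergodic automorphism of $([0,1],\mathrm{Leb})$. Let $\mu_R$ be the law of
\[
\big(\mathbf 1_A+\mathbf 1_{R^{-1}A\cup A\cup RA}\big)_A,
\]
where $A$ runs over the dyadic intervals. It depends continuously on $R$. The induced distance between distinct points $x,y$ is $1$ if $y=R^{\pm1}x$, and $2$ otherwise. So conjugate automorphisms give isomorphic spaces.

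Conversely, an isomorphism $\phi:X_{\mu_R}\to X_{\mu_{R'}}$ satisfies $\phi(Rx)=(R')^{\pm1}\phi(x)$ a.e. By injectivity and aperiodicity, the sign is constant along orbits. By ergodicity it is a.e.\ constant. Thus $R$ is conjugate to $R'$ or to its inverse.

By the turbulence theorems of Hjorth \cite{Hj00} and Foreman--Weiss \cite{FW04}, conjugacy classes of ergodic automorphisms are meagre, and every Borel assignment of graphs that respects conjugacy sends a comeagre set into one isomorphism class. A Borel reduction of emm-isomorphism to graph isomorphism would therefore make the union of two conjugacy classes comeagre. This is impossible.
\end{proof}

\end{document}
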